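\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\calV{\mathcal{V}}
\def\calW{\mathcal{W}}
\def\calK{\mathcal{K}}
\def\calC{\mathcal{C}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Exponential fitting of Knudsen layers in several dimensions:\\ a uniformly convergent kinetic scheme on unstructured meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}
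\maketitle

\begin{abstract}
This paper deals with linear discrete-ordinate kinetic equations in parabolic scaling, posed in a polyhedron of any dimension with arbitrary incoming data. The models include radiative transfer, run-and-tumble and Vlasov-Fokker-Planck equations, whose limit is drift-diffusion, and the linearized BGK equation, whose limit is the Stokes-Fourier system. Case's exponential modes, which underlie the one-dimensional $S$-matrix schemes, are inserted in the upwind discontinuous Galerkin method on an unstructured, quasi-uniform mesh. We prove that the resulting scheme converges uniformly in the Knudsen number for data which are only square-integrable in space, although the mesh does not resolve the Knudsen layers. For smooth compatible data in a convex polyhedron, the error is $O(h)$ uniformly, in a norm in which the layers have size one. This is a multidimensional kinetic counterpart of Il'in's theorem. The main step is a quasi-optimality estimate whose constant does not depend on the Knudsen number.
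\end{abstract}

\section{Introduction and context}

\subsection{General setup}

Il'in's exponentially fitted scheme \cite{IL} converges at first order on a uniform one-dimensional grid, however thin the boundary layer may be. Its kinetic relatives are the well-balanced schemes whose scattering $S$-matrix is built on Case's modes \cite{book}. Gosse and Vauchelet \cite{GV} showed by Hilbert expansions that three of them relax to Il'in's scheme on a fixed one-dimensional grid. They pointed to linearized BGK models, with their Navier-Stokes-Fourier limit, as a next step.

What one ultimately wants from such a scheme is convergence uniformly in the Knudsen number $\eps$, in several dimensions, on meshes which ignore $\eps$. Knudsen layers are the main obstruction. They are thin, but they select the boundary values of the macroscopic solution, so that an error made inside a layer spreads over the whole domain.

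Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded connected polyhedron with Lipschitz boundary. Its closed faces $G$ are called \emph{walls}. We denote by $n_G$ the inward unit normal, and by $x_G$ the affine function which vanishes on $G$ and has gradient $n_G$. Let $\calV\subset\RR^d$ be a finite set of velocities, with weights $\omega_v>0$ of sum one, such that
\begin{equation}\label{graze}
v\cdot n_G\ne0\quad\mbox{for all $v\in\calV$ and all walls $G$.}
\end{equation}
If $0\notin\calV$, this holds after a generic rotation of the quadrature. The space $H=\mathbb{C}^\calV$ carries the product $\langle f,g\rangle=\sum_v\omega_vf(v)\overline{g(v)}$. With $D=v\cdot\nabla_x$, we consider, for $0<\eps\le1$,
\begin{equation}\label{kin}
\pa_tf+Af=F,\qquad A=\frac1\eps(D+B)+\frac1{\eps^2}L,\qquad f|_{\Gamma_-}=b,\qquad f|_{t=0}=f_0,
\end{equation}
where $\Gamma_-$ is the set of pairs $(x,v)$ with $x$ on a wall $G$ and $v\cdot n_G>0$. The collision matrix $L$ is constant, real, self-adjoint and nonnegative. Its kernel is $N$, the orthogonal projection on $N$ is $P$, and $Q=I-P$. The inverse $L^{-1}$ is extended by zero on $N$. The matrix $B\in C^2(\overline\Omega)$ is conservative: $PB=0$. One of the following two assumptions is made.
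\begin{itemize}
\item[(D)] \emph{Drift-diffusion models.} $N=\spn\{1\}$, $\sum\omega_vv=0$, and $\calV$ spans $\RR^d$.

This covers multidimensional versions of the three models of \cite{GV}. Radiative transfer has $B=0$. The Othmer-Alt model has $L=Q$ and $Bf=Q(\phi(v\cdot\nabla S)f)$. The Vlasov-Fokker-Planck equation takes this form once it is divided by the Maxwellian, projected on tensor Hermite polynomials and written at the Gauss-Hermite nodes.

\item[(S)] \emph{Stokes-Fourier models.} $N=\spn\{1,v_1,\dots,v_d,|v|^2\}$. The quadrature and $L$ are invariant under $v\mapsto-v$, and the moments of order at most four are those of the standard Gaussian. With $\vartheta=|v|^2-d-2$, the functions $v_i\vartheta$ are linearly independent. The viscosity is isotropic:
$$\langle L^{-1}(v_iv_j),v_kv_l\rangle=\nu\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac2d\delta_{ij}\delta_{kl}\big).$$
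The linearized BGK operator $L=Q$, on a Gauss-Hermite grid with an even number $\ge4$ of nodes per direction, is an example.
\end{itemize}

\subsection{Scope and plan of the paper}

\emph{Case's modes} of a wall $G$ are the functions $e^{-\mu x_G/\eps}\varphi$, where $\mu>0$ and $0\neq\varphi\in H$ solve the matrix eigenvalue problem
\begin{equation}\label{case}
L\varphi=\mu\,(v\cdot n_G)\varphi .
\end{equation}
Let $(\mu_{G,j},\varphi_{G,j})_j$ be a maximal family of solutions with independent $\varphi_{G,j}$. It does not depend on $\eps$.

We use conforming, shape-regular, quasi-uniform simplicial meshes of size $h\le1$, and a degree $k\ge1$. Under (S), the mesh is a barycentric refinement and $k\ge d$. On a cell $K$, let $V_K$ be the space of $H$-valued functions whose components belong to
\begin{equation}\label{VK}
\boxed{\ \PP_k+\sum_{G,j}e^{-\mu_{G,j}x_G/\eps}\,\PP_k .\ }
\end{equation}
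Let $V_h=\prod_KV_K$, and let $\Pi$ be the $L^2$ projection on $V_h$. The scheme is the upwind discontinuous Galerkin (DG) method \cite{RH} in this space: $f_h(t)\in V_h$, $f_h(0)=\Pi f_0$, and
\begin{equation}\label{scheme}
\int_K\langle\pa_tf_h+Af_h-F,\chi\rangle+\frac1\eps\int_{\pa K}\big\langle(v\cdot n_K)_+(f_h-f_h^{\rm up}),\chi\big\rangle=0\qquad\forall\chi\in V_K.
\end{equation}
Here $n_K$ is the inward normal, and $f_h^{\rm up}$ is the trace from the neighboring cell, or $b$ on $\Gamma_-$. All coefficients coming from $D$ and $L$ are integrals of explicit exponential polynomials. Errors are measured in $L^2$ and in the \emph{balanced norm}
$$\|\psi\|_\flat=\|\psi\|_{L^2(\Omega)}+\|\psi\|_{L^2(\pa\Omega)}+\eps^{-1/2}\|Q\psi\|_{L^2(\Omega)} .$$
A Knudsen layer contributes a quantity of order one to each of the last two terms.

\begin{theorem}\label{main}
Assume \eqref{graze} and either {\rm(D)} or {\rm(S)}, and let $T>0$.
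\begin{itemize}
\item[(i)] For every $f_0\in L^2(\Omega)$, $F\in L^2((0,T)\times\Omega)$ and $b\in C^\infty([0,T];L^2(\Gamma_-))$,
$$\lim_{h\to0}\ \sup_{0<\eps\le1}\|f-f_h\|_{L^2((0,T)\times\Omega)}=0 .$$
\item[(ii)] Let $f_0=0$. Let $F$ and $b$ be smooth functions of $t\in\RR$, vanishing for $t\le0$, with values in $H^2(\Omega)$ and in the space $\calC$ of compatible data of Definition \ref{compat}. If $\Omega$ is convex, then
$$\sup_{0\le t\le T}\|f(t)-f_h(t)\|_\flat\le Ch,$$
with $C$ independent of $\eps\in(0,1]$ and $h$. If $\Omega$ is not convex, the same bound holds for $\eps\le h$. With backward Euler time steps it becomes $C(h+\Delta t)$, for all $\Delta t$ below a threshold independent of $\eps$ and $h$.
\end{itemize}
\end{theorem}

No assumption is made on the solution. Part (i) allows initial layers, acoustic waves and discontinuous incoming beams. The data of part (ii) create Knudsen layers of amplitude one. The stationary version is Theorem \ref{stat}.

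In slab geometry, uniform convergence in the presence of layers is known: see \cite{GJL} for the velocity discretization and \cite{JTH} for a stationary scheme based on exact local solutions. In several dimensions, the polynomial DG method has a diffusive limit, but for anisotropic incoming data its boundary value only approximates the correct one \cite{LM,Adams,GK}. Sheng and Hauck \cite{SH} obtained uniform convergence of that method for stationary radiative transfer with isotropic boundary data. Exponential modes have been used in two-dimensional transport by tailored finite point schemes \cite{HTY} and by Trefftz DG methods \cite{MBD}; see also the two-dimensional $S$-matrix scheme of \cite{GV2}. Adding layer functions to a Galerkin space is an old idea \cite{HK}. To our knowledge, uniform convergence with unresolved layers of amplitude one had not been proved in dimension $d\ge2$, even for stationary radiative transfer. For the diffusive limit of neutron transport itself, with continuous velocities, we refer to \cite{GW} in smooth domains and to \cite{OW} in polygons.

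The strategy is presented in \S\ref{s2}. The macroscopic part of a kinetic density is isolated in \S\ref{s3}, and the limit problem is studied in \S\ref{s4}. They yield stability and quasi-optimality in \S\ref{s5}. Stationary error estimates follow in \S\ref{s6}, and Theorem \ref{main} in \S\ref{s7}. Facts on Case's modes and on exponential polynomials are proved in the Appendix.

\begin{remark}[Notations]
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega;H)$, $\|\cdot\|_S$ for the $L^2$ norm on a set $S$, and $\delta(x)={\rm dist}(x,\pa\Omega)$. The union of all mesh faces, including those on $\pa\Omega$, is $\Sigma$, and $\|\psi\|_\Sigma^2=\sum_K\|\psi\|_{\pa K}^2$. Broken functions are differentiated cell by cell. The $L^2$ distance from $W$ to cellwise constant functions is $\osc W$. The continuous, cellwise $\PP_k$, $N$-valued functions vanishing on $\pa\Omega$ form $X_h\subset V_h$. Constants $c,C>0$ do not depend on $\eps$, $h$ or the Laplace variable $\lambda$. The symbol $\lesssim$ allows a factor $C|\lambda|^\kappa$, with a fixed exponent $\kappa$.
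\end{remark}

\section{A strategy for proving Main Theorem \ref{main}}\label{s2}

\subsection{Equilibria, Case's modes and compatible data}

Under (S), elements of $N$ are written $U=p+u\cdot v+\theta\vartheta$, and $p$ is called the pressure. The moment conditions give
\begin{equation}\label{algebra}
PDU=v\cdot\nabla p+\frac{|v|^2}d\dv u,\quad QDU=Q(v\otimes v):\nabla u+\vartheta\,v\cdot\nabla\theta,\quad
\langle(v\cdot n)U,U\rangle=2\re(p\,\bar u\cdot n).
\end{equation}
We set $N_*=\{p=0\}$ under (S), and $N_*=N$ under (D), where $PDU=0$ always holds. By \eqref{algebra}, $|DU|$ controls $|\nabla p|$, $|\nabla\theta|$ and $|\nabla u+\nabla u^\top|$. Under (D) it controls $|\nabla U|$. In both cases,
\begin{equation}\label{ell}
|(v\cdot\xi)U|\ge c|\xi||U|\qquad(\xi\in\RR^d,\ U\in N).
\end{equation}
On the incoming velocities of a wall, every vector is the sum of an element of $N_*$ and of a combination of the $\varphi_{G,j}$ (Lemma \ref{half}). Thus the next definition only asks for smoothness, a condition at the edges and a balance of mass.

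\begin{definition}\label{compat}
An incoming datum is \emph{compatible} if $b=\Phi+\sum_j\alpha_{G,j}\varphi_{G,j}$ on the incoming part of each wall $G$, where:
\begin{itemize}
\item $\Phi\in C^3(\overline\Omega;N)$; under (S), its pressure is constant and its velocity satisfies $\int_{\pa\Omega}u\cdot n=0$;
\item $\alpha_{G,j}\in C^3(\overline\Omega)$ vanishes on the relative boundary $\pa G$. If $\Omega$ is not convex, it is supported in a fixed compact subset of $\overline\Omega$ which meets no other wall, and near which $x_G=\delta$.
\end{itemize}
These data form a space $\calC$, normed by the infimum of $\|\Phi\|_{C^3}+\sum\|\alpha_{G,j}\|_{C^3}$.
\end{definition}

\subsection{Variational form and energy}

Let $\calW=\{\psi\in L^2(\Omega):D\psi\in L^2(\Omega),\ \psi|_{\pa\Omega}\in L^2\}$, traces being taken along characteristics. Smooth functions are dense in $\calW$. Indeed, for each $v$, a cut-off which is constant along $v$ removes the lines passing near the edges. One then reflects along $v$ across the walls and mollifies.

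For $\psi\in\calW+V_h$, extended by zero outside $\Omega$, define on $\Sigma$
$$\psi^\pm(x,v)=\lim_{s\downarrow0}\psi(x\pm sv,v),\qquad[\psi]=\psi^+-\psi^-,\qquad
\langle\psi,\chi\rangle_\Sigma=\int_\Sigma\langle|v\cdot n|\psi,\chi\rangle ,$$
and let $|\cdot|_\Sigma$ be the associated seminorm. By \eqref{graze}, $|[\psi]|_\Sigma$ controls $\|\psi\|_{\pa\Omega}$. Integration along characteristics gives two expressions of the upwind form:
\begin{equation}\label{tau}
\tau(\psi,\chi)=(D\psi,\chi)+\langle[\psi],\chi^+\rangle_\Sigma=-(\psi,D\chi)-\langle\psi^-,[\chi]\rangle_\Sigma .
\end{equation}
In particular $\re\tau(\psi,\psi)=\frac12|[\psi]|_\Sigma^2$. We put
$$a_\lambda(\psi,\chi)=\lambda(\psi,\chi)+\eps^{-1}\tau(\psi,\chi)+\eps^{-1}(B\psi,\chi)+\eps^{-2}(L\psi,\chi).$$
Since $PB=0$, we have $|\langle B\psi,\chi\rangle|\le\beta|\psi|\langle L\chi,\chi\rangle^{1/2}$ for some $\beta$. From now on $\re\lambda\ge\lambda_0:=1+\beta^2$, so that
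\begin{equation}\label{coer}
\re a_\lambda(\psi,\psi)\ge c\en\psi^2,\qquad\en\psi^2:=\|\psi\|^2+\eps^{-2}\|Q\psi\|^2+\eps^{-1}|[\psi]|_\Sigma^2 .
\end{equation}

The letter $Z$ stands for either $\calW$ or $V_h$. The stationary problem $(\lambda+A)f=F$, $f|_{\Gamma_-}=b$, and its discretization both read: find $\psi\in Z$ such that
\begin{equation}\label{var}
a_\lambda(\psi,\chi)=(F,\chi)+\eps^{-1}\langle b,\chi^+\rangle_\Sigma\qquad\forall\chi\in Z,
\end{equation}
with $b$ extended by zero. Both are uniquely solvable by \eqref{coer}. In $\calW$, one solves free transport along characteristics and switches on $\eps^{-1}B+\eps^{-2}L$ by the method of continuity.

\begin{remark}[The $S$-matrix]
Let $B=0$ and $F=0$, and drop the time derivative in \eqref{scheme}. The incoming trace then determines $f_h|_K$. Indeed, if it vanishes, testing with $f_h$ shows that $Lf_h$ and the weighted traces of $f_h$ vanish, and testing with $Df_h\in V_K$ gives $Df_h=0$. The map from incoming to outgoing traces is the $S$-matrix of the cell. It is exact on every stationary solution belonging to $V_K$, in particular on Case's modes. For grey radiative transfer in one dimension, $V_K$ contains all stationary solutions, and the $S$-matrix of \cite{GV} is recovered.
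\end{remark}

\subsection{The stationary result}

For $f\in\calW$, define the seminorm
$$E_h(f)=\|f-\Pi f\|_\flat+|(f-\Pi f)^-|_\Sigma .$$

\begin{theorem}\label{stat}
Let $f\in\calW$ and $f_h\in V_h$ solve \eqref{var}, with $F\in L^2(\Omega)$ and $b\in L^2(\Gamma_-)$.
\begin{itemize}
\item[(a)] We have $\|f\|_\flat+\|f_h\|_\flat\lesssim\|F\|+\|b\|_{\Gamma_-}$, and
\begin{equation}\label{cea}
\boxed{\ \|f-f_h\|_\flat\lesssim E_h(f).\ }
\end{equation}
\item[(b)] If $F\in H^2(\Omega)$ and $b\in\calC$, and if $\Omega$ is convex or $\eps\le h$, then $\|f-f_h\|_\flat\lesssim h(\|F\|_{H^2}+\|b\|_\calC)$.
\item[(c)] For fixed $\lambda,F,b$, we have $\sup_{0<\eps\le1}\|f-f_h\|_\flat\to0$ as $h\to0$. Moreover, $f$ has a limit in $L^2(\Omega)$ as $\eps\to0$.
\end{itemize}
\end{theorem}

The usual energy analysis of DG methods \cite{JP} gives \eqref{cea} with an extra factor $\eps^{-1/2}$. The proof removes it and then bounds $E_h(f)$, in three steps.
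\begin{itemize}
\item {\bf 1st step.} Densities of bounded energy are close to continuous equilibria vanishing on $\pa\Omega$.
\item {\bf 2nd step.} The adjoint problem has an approximate solution \emph{in $Z$}, with jumps $O(\eps)$ and residual $O(\sqrt\eps)$. Using it as a test function gains the missing $\sqrt\eps$. When $\eps\le h$, this requires a Hilbert expansion around a finite element solution of the limit problem.
\item {\bf 3rd step.} Once its Knudsen layers are subtracted, $f$ is approximated by polynomials as well as a function with $3/2$ derivatives, uniformly in $\eps$.
\end{itemize}
The passage from a rate $\sqrt\eps$ to a uniform boundary estimate in a Lipschitz domain is borrowed from Shen's work on elliptic homogenization \cite{Shen}.

\section{The macroscopic part of a kinetic density}\label{s3}

We complete the energy by a weak control of the transport term:
$$\|\psi\|_Z=\en\psi+\sup_{0\ne\zeta\in Z}\frac{|\tau(\psi,\zeta)|}{\|\zeta\|+\sqrt\eps\,|[\zeta]|_\Sigma}.$$
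Note that $\|D\psi\|\le\|\psi\|_\calW$ on $\calW$. Suppose that $\eps|a_\lambda(\psi,\zeta)|\le M(\|\zeta\|+\sqrt\eps|[\zeta]|_\Sigma)$ for all $\zeta\in Z$. The identity $\tau(\psi,\zeta)=\eps a_\lambda(\psi,\zeta)-((\eps\lambda+B+\eps^{-1}L)\psi,\zeta)$ then gives
\begin{equation}\label{recover}
\|\psi\|_Z\le C\big(\en\psi+\eps|\lambda|\,\|\psi\|+M\big).
\end{equation}

\begin{lemma}\label{split}
For every $\chi\in Z$ there is $\chi_c\in H^1_0(\Omega;N)$ such that
$\|\chi_c\|_{H^1}+\eps^{-1}\|\chi-\chi_c\|\le C\|\chi\|_Z$.
\end{lemma}

\begin{proof}
Let $\|\chi\|_Z=1$. We claim that
\begin{equation}\label{weakD}
|(\chi,D\zeta)|\le C\big(\|\zeta\|_{\RR^d}+\eps\|\nabla\zeta\|_{\RR^d}\big)\qquad\forall\zeta\in H^1(\RR^d;H).
\end{equation}
The right-hand side bounds $\sqrt\eps\|\zeta\|_{\pa\Omega}$, so the case $Z=\calW$ follows from \eqref{tau}. It also bounds $\sqrt\eps\|\zeta-\Pi\zeta\|_\Sigma$. For $\eps\le h$, this comes from the trace inequality on cells and Lemma \ref{exp}(a). For $h\le\eps$, it comes from $\|\zeta-\Pi\zeta\|_\Sigma\le C\sqrt h\|\nabla\zeta\|$, a consequence of Lemma \ref{exp}(c). If $\chi\in V_h$, then $D\chi\in V_h$, so \eqref{tau} gives
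$$-(\chi,D\zeta)=\tau(\chi,\Pi\zeta)+\langle[\chi],(\zeta-\Pi\zeta)^+\rangle_\Sigma+\langle\chi^-,[\zeta]\rangle_\Sigma ,$$
where $\zeta$ is restricted to $\Omega$. The last term lives on $\pa\Omega$. As $|[\chi]|_\Sigma\le\sqrt\eps$, \eqref{weakD} follows.

Extend $\chi$ by zero. Then \eqref{weakD} says that $(1+\eps|\xi|)^{-1}(v\cdot\xi)\hat\chi$ is bounded in $L^2(\RR^d)$. By \eqref{ell}, $|\xi||\hat\chi|\le C|(v\cdot\xi)\hat\chi|+C|\xi||Q\hat\chi|$. Since $\|Q\chi\|\le\eps$, the function $|\xi|(1+\eps|\xi|)^{-1}\hat\chi$ is bounded in $L^2$. Hence the mollification $\tilde\chi$ of $P\chi$ at scale $\eps$ satisfies
$$\|\nabla\tilde\chi\|_{\RR^d}+\eps^{-1}\|\chi-\tilde\chi\|_{\RR^d}\le C .$$
In particular $\|\tilde\chi\|_{\RR^d\setminus\Omega}\le C\eps$. A fixed proportion of every ball of radius $3\eps$ centered on $\pa\Omega$ lies outside $\Omega$. Poincar\'e's inequality on these balls gives $\|\tilde\chi\|_{\{\delta<2\eps\}}\le C\eps$. We obtain $\chi_c$ by cutting off $\tilde\chi$ at distance $\eps$ from $\pa\Omega$.
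\end{proof}

Consequently, sources can be measured in a weak norm:
\begin{equation}\label{star}
|(s,\chi)|\le C\|s\|_*\|\chi\|_Z,\qquad\|s\|_*:=\|Ps\|_{H^{-1}(\Omega)}+\eps\|s\| .
\end{equation}
Hardy's inequality gives $\|s\|_*\le C\|(\delta+\eps)s\|$. On optically thick meshes, $\chi_c$ can be chosen discrete.

\begin{lemma}\label{splith}
Let $\eps\le h$. For every $\chi\in V_h$ there is $\chi_c\in X_h$ such that
$$h^{-1/2}\|\chi-\chi_c\|+\|\chi-\chi_c\|_\Sigma\le C\sqrt\eps\,\|\chi\|_{V_h}.$$
\end{lemma}

\begin{proof}
Let $\|\chi\|_{V_h}=1$ and $\zeta=D\chi\in V_h$. Lemma \ref{exp}(a) gives $\sqrt\eps\|\zeta\|_\Sigma\le C\|\zeta\|$. Hence
$$\|\zeta\|^2=\tau(\chi,\zeta)-\langle[\chi],\zeta^+\rangle_\Sigma\le C\|\zeta\| .$$
Split $\chi=\chi_p+\chi_e$ into its polynomial and exponential parts. Lemma \ref{exp}(b) gives $\|\chi_e\|\le C\eps$, and therefore $\|Q\chi_p\|\le C\eps$. Using Lemma \ref{exp}(a) again,
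$$\|\chi-P\chi_p\|\le C\eps,\qquad\|\chi-P\chi_p\|_\Sigma\le C\sqrt\eps .$$
It follows that $|[P\chi_p]|_\Sigma\le C\sqrt\eps$. The difference of the two traces of $P\chi_p$ on a face is $N$-valued. By \eqref{ell}, its unweighted $L^2(\Sigma)$ norm is also $O(\sqrt\eps)$. Define $\chi_c$ by averaging the values of $P\chi_p$ at each interior Lagrange node, and by zero at boundary nodes. The standard estimate for this averaging \cite{KP} gives $\|P\chi_p-\chi_c\|\le C\sqrt{h\eps}$. The inverse trace inequality for polynomials concludes.
\end{proof}

\section{The diffusive limit and its discrete Hilbert expansion}\label{s4}

\subsection{The limit problem and its adjoint}

Inserting $U+\eps Y$, with $U\in H^1(\Omega;N)$ and $Y\in L^2(\Omega;H)$, in the stationary equation leads to
\begin{equation}\label{lim}
LY+(D+B)U=0,\qquad P(\lambda U+DY-F)=0,\qquad U|_{\pa\Omega}=\Phi,
\end{equation}
where $\Phi$ is as in Definition \ref{compat}. The adjoint problem with source $\phi\in L^2$ is
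\begin{equation}\label{adj}
LY=DU,\qquad U|_{\pa\Omega}=0,\qquad\lambda(\chi,U)+((D+B)\chi,Y)=(\chi,\phi)\quad\forall\chi\in H^1_0(\Omega;N).
\end{equation}
We use the following classical theorem. In a bounded Lipschitz domain, consider a homogeneous scalar elliptic equation with constant real coefficients, or the homogeneous Stokes system, with Dirichlet data in $H^1(\pa\Omega)$ (of zero net flux for Stokes). Then the nontangential maximal functions of the gradient and of the normalized pressure are bounded in $L^2(\pa\Omega)$ by the norm of the data. See \cite{JK,Ver,FKV}, and \cite{DM,MW} for arbitrary topology and all $d\geq2$.

For $0<\sigma\le1$, let $W^\sigma$ be the product of a function $W$ by a smooth cut-off at scale $\sigma$, equal to $0$ for $\delta<\sigma$ and to $1$ for $\delta>2\sigma$.

\begin{lemma}\label{reg}
Problems \eqref{lim} and \eqref{adj} have solutions with the following property. If $\|F\|+\|\Phi\|_{C^1}\le1$, respectively $\|\phi\|\le1$, then $\|U\|_{H^1}+\|Y\|\lesssim1$, and $W=(\nabla U,Y)$ satisfies
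\begin{equation}\label{besov}
\|W-W^\sigma\|+\sigma\|\nabla W^\sigma\|\lesssim\sqrt\sigma\qquad(0<\sigma\le1).
\end{equation}
\end{lemma}

\begin{proof}
Consider (S). In \eqref{lim}, we look for $U\in\Phi+H^1_0(\Omega;N_*)$ with $\dv u=0$, so that $PDU=0$, and for $Y=-L^{-1}(D+B)U+\pi+w\cdot v$. The first equation then holds. Testing the second one against $\chi\in H^1_0(\Omega;N_*)$, with velocity $u_\chi$, gives
\begin{equation}\label{stokes}
\lambda(U,\chi)+(L^{-1}(D+B)U,D\chi)-(\pi,\dv u_\chi)=(F,\chi).
\end{equation}
By \eqref{algebra} and parity, the principal part is $-\nu\Delta u+\nabla\pi$ for the velocity, and an elliptic operator with matrix $\langle L^{-1}(v_i\vartheta),v_j\vartheta\rangle$ for $\theta$. The first two terms of \eqref{stokes} are coercive on $H^1_0(\Omega;N_*)$, by Korn's inequality and the choice of $\lambda_0$. The velocity of $\Phi$ has a solenoidal extension, as its net flux vanishes. So this Stokes-Fourier system has a solution bounded in $H^1\times L^2$. Testing against scalar functions leaves the equation $\dv w=\langle F-\lambda U,1\rangle$. We take for $w\in H^1$ the gradient of the Newtonian potential of the right-hand side.

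In \eqref{adj}, we take $Y=L^{-1}DU+\pi+w\cdot v$. Then $(U,-\pi)$ solves the adjoint of \eqref{stokes}, and $w$ is obtained in the same way from
\begin{equation}\label{w}
\dv w=\langle\bar\lambda U+B^*L^{-1}DU-\phi,1\rangle .
\end{equation}
Under (D), $\pi$ and $w$ are absent and \eqref{stokes} is a scalar drift-diffusion equation.

In all cases, move the lower-order terms, which are bounded in $L^2$, to the right-hand side. Subtract volume potentials, which are bounded in $H^2\times H^1$. The theorem quoted above applies to the remainder. Its gradient and pressure are therefore $\lesssim\sqrt\sigma$ in $L^2(\{\delta<\sigma\})$. By interior estimates, their derivatives are $\lesssim(2^j\sigma)^{-1/2}$ in $L^2(\{2^j\sigma<\delta<2^{j+1}\sigma\})$, and we sum over $j\ge0$. All other contributions to $W$ are bounded in $H^1$. Thus
\begin{equation}\label{strip}
\|W\|_{\{\delta<2\sigma\}}+\sigma\|\nabla W\|_{\{\delta>\sigma\}}\lesssim\sqrt\sigma ,
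\end{equation}
which implies \eqref{besov}.
\end{proof}

\subsection{Emergence of the macroscopic discretization}

Under (S), we use the theorem of Guzm\'an and Neilan \cite{GN}. On barycentric refinements and for $k\ge d$, the divergence maps continuous cellwise $\PP_k$ fields vanishing on $\pa\Omega$ onto cellwise $\PP_{k-1}$ functions of mean zero. It has a right inverse bounded from $L^2$ to $H^1$ uniformly in $h$.

\begin{lemma}\label{fem}
Let $\|\phi\|=1$, and let $(U,Y)$ be the above solution of \eqref{adj}. There are $U_h\in X_h$ and a cellwise $\PP_k$ function $Y_h$ which satisfy \eqref{adj} for all $\chi\in X_h$, and
$$\|U-U_h\|_{H^1}+\|Y-Y_h\|\lesssim\sqrt h,\qquad\sqrt h\,\|\nabla Y_h\|+|[Y_h]|_\Sigma\lesssim1 .$$
\end{lemma}

\begin{proof}
Let $(U_h,\pi_h)$ be the mixed Galerkin approximation of $(U,\pi)$, with $N_*$-valued $U_h\in X_h$ and cellwise $\PP_{k-1}$ pressure. Its velocity is exactly solenoidal, and it is quasi-optimal by Brezzi's theory \cite{BBF}. Since $U$ vanishes on $\pa\Omega$, \eqref{strip} and Poincar\'e's inequality near the boundary give $\|U-U^h\|_{H^1}+h\|U^h\|_{H^2}\lesssim\sqrt h$. Also, $\osc\pi\lesssim\sqrt h$ by \eqref{besov}. So the Galerkin error is $\lesssim\sqrt h$.

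Define $\tilde w$ from \eqref{w} with $U_h$ in place of $U$, and let $w_h$ be its cellwise $L^2$ projection on $\PP_k$. Then $\|w-w_h\|\lesssim\sqrt h$, and $(\nabla q,w_h)=-(q,\dv\tilde w)$ for scalar $q\in X_h$. Hence $Y_h=L^{-1}DU_h+\pi_h+w_h\cdot v$ satisfies the required equations and the first estimate. Under (D), omit $\pi_h$ and $w_h$.

Finally, let $Y'\in H^1_0$ be the Scott-Zhang interpolant \cite{SZ} of the cut-off function $Y^h$. By \eqref{besov}, $\|Y_h-Y'\|+h\|\nabla Y'\|\lesssim\sqrt h$. Inverse inequalities for the polynomial $Y_h-Y'$ give the second estimate.
\end{proof}

\subsection{An approximate solution of the adjoint problem}

\begin{proposition}\label{test}
Let $\|\phi\|=1$. For all $\eps$ and $h$, there is $z\in Z$ such that
\begin{equation}\label{z}
\boxed{\ \|Qz\|+|[z]|_\Sigma\lesssim\eps,\qquad|a_\lambda(\chi,z)-(\chi,\phi)|\lesssim\sqrt\eps\,\|\chi\|_Z\quad\forall\chi\in Z.\ }
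\end{equation}
\end{proposition}

\begin{proof}
1. \emph{Either $Z=\calW$, or $Z=V_h$ and $h\le\eps$.} In the first case let $(U',Y')=(U,Y^\eps)$. In the second one let $U'=U_h$, and let $Y'$ be the Scott-Zhang interpolant of $Y^\eps$. In both cases $z=U'+\eps Y'$ belongs to $Z\cap H^1_0$, $PDU'=0$, and
$$\|U-U'\|_{H^1}+\|Y-Y'\|+\eps\|\nabla Y'\|\lesssim\sqrt\eps .$$
The first bound in \eqref{z} is clear. As $B^*P=0$, we have $a_\lambda(\chi,z)-(\chi,\phi)=(\chi,s)$, where
$$s=\bar\lambda z+\eps^{-1}(LY'-DU')+(B^*-D)Y'-\phi .$$
Since $LY=DU$, we get $\eps\|s\|\lesssim\sqrt\eps$. By \eqref{adj}, $Ps=\bar\lambda P(z-U)+P(B^*-D)(Y'-Y)$, which is $\lesssim\sqrt\eps$ in $H^{-1}$. We conclude by \eqref{star}.

2. \emph{$Z=V_h$ and $\eps\le h$.} Take $z=U_h+\eps Y_h$. The first bound in \eqref{z} follows from Lemma \ref{fem}. The terms of order $\eps^{-1}$ in $a_\lambda(\chi,z)$ cancel exactly, because $\tau(\chi,U_h)=-(\chi,DU_h)=-(L\chi,Y_h)$. What remains is
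$$a_\lambda(\chi,z)-(\chi,\phi)=\eps\lambda(\chi,Y_h)+\rho(\chi),\qquad
\rho(\chi)=\lambda(\chi,U_h)+\tau(\chi,Y_h)+(B\chi,Y_h)-(\chi,\phi).$$
By Lemma \ref{fem}, $\rho$ vanishes on $X_h$. The same lemma and the second expression in \eqref{tau} give $|\rho(\chi)|\lesssim h^{-1/2}\|\chi\|+\|\chi\|_\Sigma$. With $\chi_c$ from Lemma \ref{splith}, we obtain $|\rho(\chi)|=|\rho(\chi-\chi_c)|\lesssim\sqrt\eps\|\chi\|_{V_h}$.
\end{proof}

\section{Uniform stability and quasi-optimality}\label{s5}

\begin{proposition}\label{stab}
Let $\psi\in Z$ satisfy $a_\lambda(\psi,\chi)=(s,\chi)+\Theta(\chi)$ for all $\chi\in Z$, where $s\in L^2$ and
$|\Theta(\chi)|\le M\eps^{-1}(|[\chi]|_\Sigma+\|Q\chi\|)$. Then
$$\|\psi\|_Z\lesssim\|s\|_*+\eps^{-1/2}M,\qquad\|\psi\|_\flat\lesssim\|s\|_*+M .$$
An incoming datum $g$ produces such a functional $\Theta$, with $M\le C\|g\|_{\Gamma_-}$.
\end{proposition}

\begin{proof}
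Put $M'=\|s\|_*+\eps^{-1/2}M$. By \eqref{coer} and \eqref{star}, $\en\psi^2\le CM'\|\psi\|_Z$. By \eqref{recover}, $\|\psi\|_Z\lesssim\en\psi+M'$. This proves the first bound.

We have $\|\psi\|_\flat\le\|\psi\|+C\sqrt\eps\en\psi$. By linearity, it only remains to show that $\|\psi\|\lesssim M$ when $s=0$. For $\|\phi\|=1$, Proposition \ref{test} gives
$$|(\psi,\phi)|\le|\Theta(z)|+|a_\lambda(\psi,z)-(\psi,\phi)|\lesssim M+\sqrt\eps\|\psi\|_Z\lesssim M .$$
The last assertion holds because $\chi^+=[\chi]$ on $\Gamma_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stat}(a)]
Stability is contained in Proposition \ref{stab}. Let $\eta=f-\Pi f$. It is orthogonal to $V_h$, and $V_h$ is invariant under $D$ and $L$. Hence, for $\chi\in V_h$,
$$a_\lambda(f_h-\Pi f,\chi)=a_\lambda(\eta,\chi)=-\eps^{-1}\langle\eta^-,[\chi]\rangle_\Sigma+\eps^{-1}(B\eta,Q\chi).$$
Proposition \ref{stab} gives $\|f_h-\Pi f\|_\flat\lesssim|\eta^-|_\Sigma+\|\eta\|$, whence \eqref{cea}.
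\end{proof}

We record an approximation estimate. For $\Psi\in H^1(\Omega;H)$, subtract on each cell the affine function with the same mean and the same mean gradient. Poincar\'e's inequality, Lemma \ref{exp}(c) and the identity $Q\Pi=\Pi Q$ give
\begin{equation}\label{approx}
E_h(\Psi)\le C\sqrt h\,\osc(\nabla\Psi)+Ch\,\eps^{-1/2}\|\nabla Q\Psi\| .
\end{equation}

\section{Uniform accuracy of the stationary scheme}\label{s6}

In \S\ref{s61} and \S\ref{s62} we assume that $\|F\|_{H^2}+\|b\|_\calC\le1$.

\subsection{Decomposition of the solution in a general polyhedron}\label{s61}

Define the Knudsen layer and the regular part of $f$ by
$$\ell=\sum_{G,j}\alpha_{G,j}\,e^{-\mu_{G,j}x_G/\eps}\varphi_{G,j},\qquad R=f-\ell .$$
By \eqref{case}, $R$ solves $(\lambda+A)R=s:=F+s_\ell$ with incoming datum $g=b-\ell$, where
$$s_\ell=-\frac1\eps\sum_{G,j}e^{-\mu_{G,j}x_G/\eps}\big(D\alpha_{G,j}+\alpha_{G,j}(B+\eps\lambda)\big)\varphi_{G,j}.$$
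We have $x_G\ge\delta$ on the support of $\alpha_{G,j}$. Hence, for $i=0,1,2$,
\begin{equation}\label{sl}
|\nabla^is_\ell|\lesssim\eps^{-1-i}e^{-c\delta/\eps},\qquad\|\nabla^is_\ell\|_*\lesssim\eps^{1/2-i}.
\end{equation}
On a wall $G'$, the difference $\Phi-g$ is the sum of the layers of the walls $G\ne G'$. These vanish if $\Omega$ is not convex. If it is convex, then ${\rm dist}(x,\pa G)\le Cx_G$ on $G'$, so that $|\alpha_{G,j}|\le Cx_G$ there. In both cases, on the incoming part of each wall,
\begin{equation}\label{g}
\|g-\Phi\|_{C^i}\le C\eps^{1-i},\qquad i=0,1,2 .
\end{equation}

\begin{lemma}\label{decomp}
Let $(U,Y)$ solve \eqref{lim}. Then $f=U+\ell+\eps Y^\eps+r$, where $r$ solves a stationary problem with source $\|s_r\|_*\lesssim\sqrt\eps$ and with incoming datum $O(\eps)$. In particular $\|r\|_\calW\lesssim\sqrt\eps$. Moreover,
$$E_h(U)\lesssim h,\qquad E_h(\eps Y^\eps)\lesssim h+\sqrt{\eps h},\qquad E_h(\ell)\lesssim h^{3/2},$$
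for $h$ small enough.
\end{lemma}

\begin{proof}
The incoming datum of $r$ is $g-\Phi$, which is $O(\eps)$ by \eqref{g}. By \eqref{lim}, its source satisfies
\begin{align*}
s_r&=s_\ell+F-\lambda U-\eps\lambda Y^\eps+\eps^{-1}L(Y-Y^\eps)-(D+B)Y^\eps,\\
Ps_r&=Ps_\ell-\eps\lambda PY^\eps+PD(Y-Y^\eps).
\end{align*}
So $\|s_r\|_*\lesssim\sqrt\eps$ by \eqref{besov} and \eqref{sl}, and Proposition \ref{stab} bounds $r$.

By \eqref{besov}, $\osc\nabla U\lesssim\sqrt h$ and $\eps\|\nabla Y^\eps\|\lesssim\sqrt\eps$. The first two bounds on $E_h$ follow from \eqref{approx}. For the third one, replace each $\alpha_{G,j}$ by a Taylor polynomial of degree one on each cell which meets its support. This gives $\ell_h\in V_h$ with $|\ell-\ell_h|\le Ch^2e^{-c\delta/\eps}$. Therefore $\|\ell-\ell_h\|\le Ch^2\sqrt\eps$, and $\|\ell-\ell_h\|_\Sigma\le Ch^{3/2}$ since $\Sigma$ has measure $O(1/h)$. Finally, Lemma \ref{exp}(a) gives $\|\Pi(\ell-\ell_h)\|_\Sigma\le C\min(h,\eps)^{-1/2}h^2\sqrt\eps\le Ch^{3/2}$.
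\end{proof}

Values of $h$ bounded away from zero are covered by stability, so we assume from now on that $h$ is small. By Proposition \ref{stab}, both $r$ and its discrete approximation are $\lesssim\sqrt\eps$ in the balanced norm. Applying \eqref{cea} to $f-r$, we find, in every polyhedron,
\begin{equation}\label{rough}
\|f-f_h\|_\flat\lesssim h+\sqrt\eps,\qquad\|f-U\|\lesssim\sqrt\eps .
\end{equation}

\begin{proof}[Proof of Theorem \ref{stat}(b) for $\eps\le h$]
By \eqref{cea} and Lemma \ref{decomp}, it suffices to show that $E_h(r)\lesssim h$. Write $r=r_c+r'$ as in Lemma \ref{split}. Then $E_h(r_c)\lesssim\sqrt{h\eps}$ by \eqref{approx}, and
$$\|r'\|\lesssim\eps^{3/2},\qquad\|Dr'\|\lesssim\sqrt\eps,\qquad\|r'\|_{\pa\Omega}\lesssim\eps .$$
From a point of $\Sigma$, follow the characteristic backward during a time $\eps$, or until it reaches $\Gamma_-$. Almost every such segment crosses a bounded number of faces, because $\eps\le h$. The one-dimensional trace inequality on these segments gives
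$$|r'^-|_\Sigma^2\le C\big(\eps^{-1}\|r'\|^2+\eps\|Dr'\|^2+\|r'\|_{\pa\Omega}^2\big)\lesssim\eps^2 .$$
Also $\|\Pi r'\|_\Sigma\lesssim\eps$ by Lemma \ref{exp}(a). Thus $E_h(r')\lesssim\eps\le h$.
\end{proof}

\subsection{Uniform regularity in a convex polyhedron}\label{s62}

We write $g\in H^1(\Gamma_-)$ if, for each $v$, $g$ is in $H^1$ on the incoming walls and its traces agree on their common edges.

\begin{lemma}\label{diff}
Let $\Omega$ be convex, and let $\psi\in\calW$ solve $(\lambda+A)\psi=s\in H^1(\Omega)$ with incoming datum $g\in H^1(\Gamma_-)$. Then $\nabla\psi\in\calW$, and tangential derivatives commute with traces on the walls. For $y\in\RR^d$, the incoming trace of $\pa_y\psi$ on $G$ is
\begin{equation}\label{dtrace}
\pa_{y'}g+\frac{y\cdot n_G}{v\cdot n_G}\,D\psi,\qquad y'=y-\frac{y\cdot n_G}{v\cdot n_G}\,v .
\end{equation}
Moreover,
\begin{equation}\label{dest}
\|\nabla\psi\|_\calW\lesssim\|\nabla s\|_*+\|\psi\|+\eps^{-1/2}\big(\|g\|_{H^1}+\|D\psi\|_{\pa\Omega}\big).
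\end{equation}
\end{lemma}

\begin{proof}
Fix $v$, and take linear coordinates in which $D=\pa_d$. By convexity and \eqref{graze}, $\Omega$ is the region between two Lipschitz graphs $x_d=\gamma_\pm(x')$. Then
$$\psi=g(x')+\int_{\gamma_-(x')}^{x_d}D\psi .$$
Let $\calW^1=\{\psi\in\calW:D\psi\in H^1(\Omega),\ \psi|_{\Gamma_-}\in H^1(\Gamma_-)\}$. Differentiating the formula, first for smooth $g$ and $D\psi$ and then by density, shows that elements of $\calW^1$ have all the stated qualitative properties, including \eqref{dtrace}. The formula also shows that $\psi\mapsto(D\psi,\psi|_{\Gamma_-})$ is an isomorphism from $\calW^1$ onto $H^1(\Omega)\times H^1(\Gamma_-)$. Conjugating by an exponential, the same holds with $\lambda+\eps^{-1}D$ in place of $D$.

If the solution $\psi$ lies in $\calW^1$, then $(\lambda+A)\pa_y\psi=\pa_ys-\eps^{-1}(\pa_yB)\psi$. As $P\pa_yB=0$, the last term has $\|\cdot\|_*$ norm at most $C\|\psi\|$. So \eqref{dest} follows from Proposition \ref{stab} and \eqref{dtrace}.

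It remains to see that $\psi\in\calW^1$. Fix $\eps$ and $\lambda$, and multiply $\eps^{-1}B+\eps^{-2}L$ by a parameter in $[0,1]$. Uniformly in this parameter, the energy estimate bounds $\psi$ in $L^2(\Omega)$ and in $L^2(\pa\Omega)$. For a solution in $\calW^1$, the equation then bounds $\|D\psi\|_{\pa\Omega}$. The energy estimate for $\pa_y\psi$ bounds $\|\nabla\psi\|$, and the equation bounds $\|D\psi\|_{H^1}$. The method of continuity therefore applies in $\calW^1$.
\end{proof}

\begin{proposition}\label{uniformreg}
If $\Omega$ is convex and $h\le\eps$, then $\|\nabla QR\|\lesssim\sqrt\eps$ and $\osc(\nabla R)\lesssim\sqrt h$.
\end{proposition}

\begin{proof}
1. \emph{First derivatives.} The datum $g=b-\ell$ of $R$ is continuous across the edges, where $b=\Phi$. It is bounded in $H^1(\Gamma_-)$ by \eqref{g}. On $\pa\Omega$ we have $R=\Phi+r$, so that $\|QR\|_{\pa\Omega}\lesssim\eps$ by Lemma \ref{decomp}. Hence
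\begin{equation}\label{DR}
DR=\eps s-(\eps\lambda+B)R-\eps^{-1}LR
\end{equation}
is $\lesssim1$ in $L^2(\pa\Omega)$. Now \eqref{dest} and \eqref{sl} give $\|\nabla R\|_\calW\lesssim\eps^{-1/2}$, that is,
\begin{equation}\label{first}
\|\nabla QR\|\lesssim\sqrt\eps,\qquad\|\nabla R\|_{\pa\Omega}\lesssim1,\qquad\|\nabla R\|+\|\nabla DR\|\lesssim\eps^{-1/2}.
\end{equation}

2. \emph{Half a derivative more.} Fix a unit vector $y$. The function $\pa_yR$ has source $s'=\pa_ys-\eps^{-1}(\pa_yB)R$, and its incoming datum $g'$ is given by \eqref{dtrace}. From \eqref{sl}, \eqref{g}, \eqref{DR} and \eqref{first},
$$\|s'\|_*\lesssim\eps^{-1/2},\quad\|\nabla s'\|_*\lesssim\eps^{-3/2},\quad\|s'\|_{\pa\Omega}\lesssim\eps^{-2},\quad\|g'\|_G\lesssim1,\quad\|g'\|_{H^1(G)}\lesssim\eps^{-1}.$$
In general $g'$ jumps across the edges. On the strip of width $2h$ along $\pa G$, its squared $L^2$ norm is at most $Ch\|g'\|_G\|g'\|_{H^1(G)}\lesssim h/\eps$, by the multiplicative trace inequality. A cut-off at scale $h$ therefore splits $g'=g_1+g_2$, with $g_2$ vanishing near the edges and
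$$\|g_1\|_{\Gamma_-}\lesssim(h/\eps)^{1/2},\qquad\|g_2\|_{\Gamma_-}\lesssim1,\qquad\|g_2\|_{H^1}\lesssim(h\eps)^{-1/2}.$$
Accordingly $\pa_yR=\psi_1+\psi_2$, where $\psi_1$ has source $0$ and datum $g_1$, while $\psi_2$ has source $s'$ and datum $g_2$. Proposition \ref{stab} gives
$$\|Q\psi_1\|\le\eps\|\psi_1\|_\calW\lesssim\sqrt h,\qquad\|\psi_2\|_\calW\lesssim\eps^{-1/2}.$$
Thus $\|\psi_2\|_{\pa\Omega}\lesssim1$, and the equation gives $\|D\psi_2\|_{\pa\Omega}\lesssim\eps^{-1}$. By \eqref{dest},
$$\|Q\nabla\psi_2\|\le\eps\|\nabla\psi_2\|_\calW\lesssim\eps^{-1/2}+h^{-1/2}\lesssim h^{-1/2}.$$
Consequently $\osc(\pa_yQR)\le\|Q\psi_1\|+Ch\|Q\nabla\psi_2\|\lesssim\sqrt h$.

3. \emph{The macroscopic part.} If $\Psi\in H^1(K;N)$ has mean gradient zero, then $\|\nabla\Psi\|_K\le C\|D\Psi\|_K$. This is clear under (D). Under (S) it follows from \eqref{algebra} and Korn's inequality on shape-regular simplices. We apply it to $PR$ minus an affine function, and use \eqref{first}:
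$$\osc(\nabla PR)\le C\osc(DPR)\le Ch\|\nabla DR\|+C\osc(\nabla QR)\lesssim\sqrt h .$$
\end{proof}

By \eqref{approx}, Proposition \ref{uniformreg} gives $E_h(R)\lesssim h$. Since $E_h(\ell)\lesssim h^{3/2}$, estimate \eqref{cea} completes the proof of Theorem \ref{stat}(b).

\begin{remark}
An exponential may be removed from \eqref{VK} on each cell where it is everywhere smaller than $h^4$. Indeed, Lemma \ref{exp} and the bound on $\ell-\ell_h$ are unaffected. On optically thick meshes, a wall thus needs no additional unknowns at distance $x_G>C\eps|\log h|$.
\end{remark}

\subsection{Square-integrable data}

\begin{proof}[Proof of Theorem \ref{stat}(c)]
We first check that compatible data, with all admissible supports, are dense in $L^2(\Gamma_-)$. By Lemma \ref{half}, every $b$ has the form $\Phi+\sum\alpha_{G,j}\varphi_{G,j}$, with $\Phi\in L^2(\pa\Omega;N_*)$ and $\alpha_{G,j}\in L^2(G)$. Under (S), we apply this to $b-p$, where the constant $p$ is chosen so that $\int_{\pa\Omega}u\cdot n=0$. The last assertion of that lemma makes this possible. We then approximate $\alpha_{G,j}$ by smooth functions supported inside $G$, and $\Phi$ by smooth functions. The net flux is restored by adding a small multiple of $x$ to $u$.

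By part (a), it is enough to treat $F\in H^2$ and $b\in\calC$. Then \eqref{rough} gives the limit of $f$, and bounds the error by $C_\lambda(h+\sqrt{\eps_1})$ for $\eps\le\eps_1$. For $\eps\in[\eps_1,1]$, the solution depends continuously on $\eps$, so it stays in a compact subset of $\calW$. On this range, the linear maps $f\mapsto f-f_h$ are uniformly bounded from $\calW$ to the balanced norm, by stability. They tend to zero on smooth functions, uniformly in $\eps$, by \eqref{cea} and \eqref{approx}. So they tend to zero uniformly on that compact set. Finally, let $\eps_1\to0$.
\end{proof}

\section{Uniform accuracy of the time-dependent scheme}\label{s7}

\subsection{The first-order estimate}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By causality, we may cut off the data smoothly after time $T$. Their Laplace transforms then decay faster than any power of $|\lambda|$ on vertical lines. The transforms $\hat f$ and $\hat f_h$ solve \eqref{var}. Hence Theorem \ref{stat}(b) gives
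$$\|f(t)-f_h(t)\|_\flat\le e^{\lambda_0t}\int_{\re\lambda=\lambda_0}\|\hat f-\hat f_h\|_\flat\,|d\lambda|\le Ch .$$

Let now $\lambda_0\Delta t\le\frac12$. Write the backward Euler recursion for all real $t$, with solution zero for $t\le0$. The transform of this solution solves the discrete problem \eqref{var} with the same data, and with $\lambda$ replaced by $\lambda'=(1-e^{-\lambda\Delta t})/\Delta t$. On the line $\re\lambda=2\lambda_0$, we have
$$\re\lambda'\ge\lambda_0,\qquad|\lambda'|\le|\lambda|,\qquad|\lambda'-\lambda|\le\Delta t\,|\lambda|^2 .$$
The difference of the two discrete transforms has source $(\lambda-\lambda')\hat f_h$ and zero incoming datum. By Theorem \ref{stat}(a) and Laplace inversion, it contributes $O(\Delta t)$.
\end{proof}

\subsection{Damping of acoustic waves}

For general initial data, high frequencies in time must be controlled. Under (S), they include sound waves of frequency $1/\eps$. The next lemma shows that the walls absorb them, for the scheme as for the equation. Boundary damping of acoustic waves in a kinetic limit was studied in \cite{JM}, for reflecting walls.

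\begin{lemma}\label{sound}
For every $\gamma\in(0,1)$ there is $n$ with the following property. Let $\eps,h\le1/n$, $\re\lambda=\lambda_0$ and $n\le|\lambda|\le1/(\gamma\eps)$. If $\psi\in Z$ satisfies $a_\lambda(\psi,\chi)=(s,\chi)$ for all $\chi\in Z$, then
$$\|\psi\|\le\gamma\en\psi+n\|s\|/|\lambda| .$$
\end{lemma}

\begin{proof}
Otherwise there is a sequence along which $\eps,h\to0$, $|\lambda|\to\infty$, $\eps\lambda\to i\omega\in i\RR$, and
$$\|\psi\|=1,\qquad\en\psi\le1/\gamma,\qquad\|s\|/|\lambda|\to0 .$$
In particular $\eps\|s\|\to0$, and $\|\psi\|_Z$ is bounded by \eqref{recover}. By Lemma \ref{split} and Rellich's theorem, a subsequence of $\psi$ converges in $L^2$ to some $U\in H^1_0(\Omega;N)$, with $\|U\|=1$. For $N$-valued $\chi\in Z\cap H^1_0$, the equation reads
\begin{equation}\label{ac}
\eps\lambda(\psi,\chi)-(\psi,D\chi)=\eps(s,\chi).
\end{equation}
Such functions approximate every element of $H^1_0(\Omega;N)$. So $i\omega U+PDU=0$, and this holds in $\RR^d$ once $U$ is extended by zero.

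If $\omega\ne0$, the determinant of $\omega+P(v\cdot\xi)$ on $N$ is a nonzero polynomial in $\xi$. The Fourier transform of $U$ then vanishes almost everywhere, which is absurd.

If $\omega=0$, then $PDU=0$. We can choose test functions $\chi\to U$ in $H^1$ with $PD\chi=0$. For the scheme under (S), the pressure of $U$ is zero, and we correct the divergence of an interpolant by the right inverse of \cite{GN}. Then \eqref{ac} gives
$$|(\psi,\chi)|\le C|\lambda|^{-1}\big(\eps^{-1}\|Q\psi\|+\|s\|\big)\to0,$$
which again contradicts $\|U\|=1$.
\end{proof}

\subsection{Convergence for general data}

\begin{proof}[Proof of Theorem \ref{main}(i)]
1. \emph{Initial data.} Let $F=0$ and $b=0$. Denote by $g(t)$ either the exact or the discrete solution, by $g_0$ its initial value, and by $\psi(\lambda)$ its Laplace transform. By \eqref{coer} and Plancherel's theorem,
\begin{equation}\label{energy}
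\sup_te^{-2\lambda_0t}\|g(t)\|^2+\int_{\re\lambda=\lambda_0}\en\psi^2\,|d\lambda|\le C\|g_0\|^2 .
\end{equation}
We may therefore assume that $f_0\in C_c^\infty(\Omega)$, and start the scheme from its piecewise linear interpolant. Then $g_0$ is bounded in $H^1_0$. The function $\psi$ solves \eqref{var} with source $g_0$. By Theorem \ref{stat}(c) and dominated convergence, bounded frequencies give a contribution to the error which tends to zero uniformly in $\eps$. It remains to make the tails
$$I(n')=\int_{\re\lambda=\lambda_0,\ |\lambda|>n'}\|\psi\|^2\,|d\lambda|$$
small, uniformly in $\eps$, for $n'$ large and $h$ small.

Fix a small $\gamma>0$, take $n$ from Lemma \ref{sound}, and let $h\le1/n$ and $\eps_1=\min(\gamma,1/n)$. Applying \eqref{energy} to $\pa_tg$, whose transform is $\lambda\psi-g_0$, gives
\begin{equation}\label{tail}
I(n')\le C\|Ag_0\|^2/n'^2+C/n' .
\end{equation}
Since $\|Ag_0\|\le C\eps^{-2}$, this settles the range $\eps\ge\eps_1$. For $\eps\le\eps_1$, we treat $Qg_0$ and $Pg_0$ separately.
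\begin{itemize}
\item Suppose $Pg_0=0$. The function $\tilde g=e^{-tL/\eps^2}g_0\in Z\cap H^1_0$ is $O(\eps)$ in $L^2_tL^2_x$. It solves the equation, or the scheme, with the source $\eps^{-1}(D+B)\tilde g$, which is $O(\eps)$ in $L^1_tL^2_x$. By Duhamel's formula and \eqref{energy}, $I(n')\le C\eps^2\le C\gamma^2$.
\item Suppose $Qg_0=0$. Then $\|Ag_0\|\le C/\eps$, so \eqref{tail} gives $I(1/(\gamma\eps))\le C\gamma$. For $n'\ge n$, Lemma \ref{sound} and \eqref{energy} bound the contribution of $n'<|\lambda|\le1/(\gamma\eps)$ by $C\gamma^2+Cn^2/n'$.
\end{itemize}
Thus $I(n')\le C\gamma$ for $n'$ large enough, as required. By \eqref{energy}, the convergence obtained is uniform for $f_0$ in a compact subset of $L^2$.

2. \emph{Sources.} The case $f_0=0$, $b=0$ follows from Step 1, by Duhamel's formula, Minkowski's inequality and dominated convergence.

3. \emph{Incoming data.} Let $f_0=0$ and $F=0$. Given an integer $J$, solve a Vandermonde system to write
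$$b(t)=\sum_{j=0}^Je^{(\lambda_0+j)t}b_j+\tilde b(t),$$
where the derivatives of $\tilde b$ of order at most $J$ vanish at $t=0$. After a smooth extension and cut-off beyond $T$, the transform of $\tilde b$ is $O(|\lambda|^{-J-1})$. For $J$ large, Theorem \ref{stat}(a),(c) and dominated convergence handle $\tilde b$.

Let $f_j$ be the stationary solution with $\lambda=\lambda_0+j$ and datum $b_j$. The solution with datum $e^{(\lambda_0+j)t}b_j$ is $e^{(\lambda_0+j)t}f_j$ minus the homogeneous solution starting from $f_j$. The same holds for the scheme, with the discrete stationary solution. By Theorem \ref{stat}(c), the latter converges to $f_j$ uniformly in $\eps$, and the family $\{f_j:0<\eps\le1\}$ is relatively compact in $L^2$. Step 1 and \eqref{energy} conclude the proof.
\end{proof}

\section{Conclusion and outlook}

One eigenvalue problem per wall, the one which already defines the one-dimensional $S$-matrix, is enough to make the upwind DG method converge uniformly in the Knudsen number in any polyhedron. No special functions are needed at edges or vertices. The scheme is given neither the limit equation nor its boundary conditions, and the same construction captures drift-diffusion and Stokes-Fourier limits.

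Several questions are left open.
\begin{itemize}
\item The velocity set is fixed, as in \cite{GV}, and the constants depend on it, notably through \eqref{graze}. Continuous velocities and curved walls would require a treatment of grazing directions.
\item The constants also depend on $B$, so no uniformity in the P\'eclet number is claimed. The collision matrix is constant, and the scheme need not preserve positivity.
\item In a non-convex polyhedron, re-entrant edges cast shadows. When $\eps>h$, we obtain there uniform convergence and the bound \eqref{rough}, but no uniform rate. The quasi-optimality estimate \eqref{cea} remains available for a finer study.
\end{itemize}

\appendix

\section{Some properties of Case's modes}

The next lemma is a finite-dimensional form of the classical theory of half-space problems \cite{CGS,Bern}. We include a short proof.

\begin{lemma}\label{half}
Let $n$ be the inward normal of a wall, and let $\calK$ be the span of the solutions $\varphi$ of \eqref{case}. Then $N\cap\calK=\{0\}$, and restriction to $\{v\cdot n>0\}$ is a bijection from $N_*\oplus\calK$ onto the space of incoming vectors. Under {\rm(S)}, if $1=U+\varphi$ on the incoming velocities, with $U\in N_*$ and $\varphi\in\calK$, then the velocity of $U$ satisfies $u\cdot n>0$.
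\end{lemma}

\begin{proof}
Let $J$ be the multiplication by $v\cdot n$. By \eqref{case}, the eigenspaces are $J$-orthogonal to each other and to $N$. On each of them, $\langle J\varphi,\varphi\rangle=\mu^{-1}\langle L\varphi,\varphi\rangle>0$ for $\varphi\ne0$. So the form $\langle J\cdot,\cdot\rangle$ is positive definite on $\calK$, and $N\cap\calK=\{0\}$. This form vanishes on $N_*$.

Let $W=U+\varphi\in N_*\oplus\calK$ be nonzero, and suppose that it vanishes on the incoming velocities. Then $\langle JW,W\rangle<0$ by \eqref{graze}, whereas $\langle JW,W\rangle=\langle J\varphi,\varphi\rangle\ge0$. Hence the restriction is injective.

Let $n_+$ be the number of incoming velocities. For large $\mu$, the matrix $L-\mu J$ has $n_+$ negative eigenvalues. For small $\mu>0$, it is positive definite on $N^\perp$. Under (S), it is even positive definite on $N^\perp\oplus\spn\{1-v\cdot n\}$: its value at $1-v\cdot n$ is $2\mu$ by \eqref{algebra}, and the cross terms change the Schur complement by $O(\mu^2)$ only. In both cases this subspace has codimension $\dim N_*$. So at least $n_+-\dim N_*$ of the ordered eigenvalues vanish at some $\mu>0$. Thus $\dim\calK\ge n_+-\dim N_*$, which proves surjectivity.

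Finally, $W=1-U-\varphi$ is real and nonzero, and it vanishes on the incoming velocities. Therefore $0>\langle JW,W\rangle=-2u\cdot n+\langle J\varphi,\varphi\rangle$, and $u\cdot n>0$.
\end{proof}

\section{Inverse inequalities for exponential polynomials}

\begin{lemma}\label{exp}
Let $K$ be a cell, $m=\min(h,\eps)$ and $\psi\in V_K$.
\begin{itemize}
\item[(a)] We have $m\|\nabla\psi\|_K+\sqrt m\,\|\psi\|_{\pa K}\le C\|\psi\|_K$.
\item[(b)] Let $\eps\le h$, and write $\psi=\psi_p+\psi_e$, where $\psi_p$ is the polynomial term in \eqref{VK}. Then
$$\|\psi_e\|_K\le C\eps\|D\psi\|_K\le C\|\psi\|_K .$$
Moreover $\psi_e=\eps D\psi'$ for some $\psi'\in V_K$ with $\|\psi'\|_K\le C\|\psi_e\|_K$.
\item[(c)] For $\zeta\in H^1(K;H)$, we have $\|\Pi\zeta\|_{\pa K}\le C\big(h^{-1/2}\|\zeta\|_K+h^{1/2}\|\nabla\zeta\|_K\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On any line, each component of $\psi$ solves a monic differential equation of fixed order, with constant coefficients and characteristic roots $O(1/\eps)$. After a segment of length comparable to $m$ is rescaled to $[0,1]$, the coefficients lie in a fixed compact set. By compactness of the coefficients and of the normalized Cauchy data, all solutions satisfy $|y(0)|+|y'(0)|\le C\|y\|_{L^2(0,1)}$.

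Each $x\in K$ is a vertex of a parallelepiped contained in $K$, whose sides have length comparable to $m$ and are parallel to the edges issued from one vertex of $K$. Applying the previous inequality along these $d$ directions in turn gives
$$|\psi(x)|^2+m^2|\nabla\psi(x)|^2\le Cm^{-d}\int_{K\cap\{|y-x|\le Cm\}}|\psi(y)|^2\,dy .$$
We integrate in $x$ over $K$ and over $\pa K$.

(b) Fix $v$. On the space \eqref{VK}, the operator $X=\eps D$ is bounded, by (a). The polynomial part is annihilated by $X^{k+1}$. The exponential part is annihilated by
$$q(X)=\prod_{G,j}(X+\mu_{G,j}\,v\cdot n_G)^{k+1},$$
and $q(0)\ne0$ by \eqref{graze}. B\'ezout's identity gives polynomials $q_1,q_2$, independent of $\eps$ and $K$, such that $1=X^{k+1}q_1(X)+q(X)q_2(X)$. Hence
$$\psi_e=X^{k+1}q_1(X)\psi=X^{k+1}q_1(X)\psi_e .$$
The first equality bounds $\psi_e$ by $X\psi$. The second one provides $\psi'=X^kq_1(X)\psi_e$.

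(c) For $h\le\eps$, this follows from (a). Let $\eps\le h$, $\psi=\Pi\zeta$, $\zeta'=\zeta-\psi_p$, and $M=h^{-1/2}\|\zeta\|_K+h^{1/2}\|\nabla\zeta\|_K$. By (b), $\|\psi_p\|_K\le C\|\zeta\|_K$. The usual trace and polynomial inverse inequalities then give
$$\|\psi_p\|_{\pa K}+\|\zeta'\|_{\pa K}+\sqrt h\,\|\nabla\zeta'\|_K\le CM .$$
Since $\Pi\zeta'=\psi_e$, an integration by parts and (a), (b) yield
$$\|\psi_e\|_K^2=\eps\int_K\langle\zeta',D\psi'\rangle\le C\big(\eps\|\nabla\zeta'\|_K+\sqrt\eps\,\|\zeta'\|_{\pa K}\big)\|\psi_e\|_K\le C\sqrt\eps\,M\|\psi_e\|_K .$$
By (a), $\|\psi_e\|_{\pa K}\le CM$.
\end{proof}

\end{document}
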